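\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\hyps}{\mathbb{H}^{3}}
\newcommand{\hypp}{\mathcal{P}}
\newcommand{\quot}{\Gamma\backslash\hyps}
\newcommand{\cosets}{H\backslash\Gamma}
\newcommand{\pslc}{\mathrm{PSL}_{2}(\mathbb{C})}
\newcommand{\period}{\hat{u}}
\newcommand{\ind}{\mathbf{1}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Counting in Sectors of Hyperbolic 3-space by an Energy Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma\subset\pslc$ be a cocompact lattice and $\hypp$ a totally geodesic
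plane in $\hyps$ whose stabiliser in $\Gamma$ has finite coarea. Laaksonen
counted the points of an orbit $\Gamma p$ within distance
$\operatorname{arccosh}X$ of $\hypp$, modulo the stabiliser, with an error of
$O(X^{3/2})$. We give a short proof of this theorem, uniformly in $p$. One
application of Bessel's inequality bounds the energy of the smoothed error term,
which forces that term to be small at some point close to $p$. The proof needs
no local Weyl law, no separate estimate for sums of periods, no dyadic
decomposition and no pointwise spectral expansion.
\end{abstract}

\maketitle

\section{Introduction}

Given a lattice $\Gamma$ acting on a hyperbolic space, the classical counting
problem is to estimate how many points of an orbit lie in a large ball. For a
disc of area comparable to $X$ in the hyperbolic plane, Selberg obtained a main
term coming from the small eigenvalues of the Laplacian and an error of
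$O(X^{2/3})$, see~\cite[Chapter~12]{iwaniec}. Lax and Phillips~\cite{lp} treated
all dimensions by means of the wave equation.

The centre of the ball may be replaced by a totally geodesic submanifold.
Huber~\cite{huber56,huber98} did this for a closed geodesic on a compact surface
and reached the error $O(X^{3/4})$. The exponent $2/3$ in that problem is due to
Good~\cite{good}, and Chatzakos and Petridis~\cite{cp} later recovered it by
refining Huber's argument. In higher dimensions the leading term was found by
Herrmann~\cite{herrmann}. For a plane in $\hyps$, where the leading term has
order $X^{2}$, Laaksonen~\cite{laaksonen} proved the error bound $O(X^{3/2})$
and also studied mean squares of the error. Recently Voskou~\cite{voskou}
combined Laaksonen's spectral expansion with the maximal estimates of Chatzakos
and Dimakis~\cite{cd} to obtain $O(X^{1+\epsilon})$ for almost every base point.
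That result does not apply to a prescribed point, where $O(X^{3/2})$ remains, to
our knowledge, the best bound. Our purpose is to give a simpler proof of it.

From now on $\Gamma$ is a cocompact discrete subgroup of $\pslc$, possibly with
torsion. We fix a real orthonormal basis $\{u_{j}\}_{j\geq0}$ of $L^{2}(\quot)$
with $-\Delta u_{j}=\lambda_{j}u_{j}$ and $u_{0}=\vol(\quot)^{-1/2}$. Write
\[
\lambda_{j}=s_{j}(2-s_{j})=1+t_{j}^{2},\qquad s_{j}=1+it_{j},
\]
where $s_{j}\in(1,2]$ for the finitely many $\lambda_{j}<1$, and $t_{j}\geq0$
otherwise.

\begin{thm}[{Laaksonen~\cite[Theorem~1.1]{laaksonen}}]\label{thm:main}
Let $\hypp\subset\hyps$ be a totally geodesic plane with stabiliser $H$ in
$\Gamma$, such that $H\backslash\hypp$ has finite area. Denote by $\period_{j}$
the integral of $u_{j}$ over $H\backslash\hypp$, and put
\begin{align*}
N(p,X)&=\#\{\gamma\in\cosets:\cosh d(\gamma p,\hypp)\leq X\},\\
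M(p,X)&=\frac{\vol(H\backslash\hypp)}{\vol(\quot)}X^{2}
+\sum_{1<s_{j}<2}\frac{2^{s_{j}-1}}{s_{j}}\period_{j}u_{j}(p)X^{s_{j}}.
\end{align*}
Then, for all $p\in\hyps$ and $X\geq1$,
\[
N(p,X)=M(p,X)+O(X^{3/2}).
\]
\end{thm}

Here and below, implied constants depend only on $\Gamma$ and $\hypp$.

\begin{remark}
The area must be finite for $M(p,X)$ to be defined. This hypothesis is implicit
in~\cite{laaksonen} and explicit in~\cite{voskou}. Laaksonen writes the counting
condition as $(\cos v(\gamma p))^{-1}\leq X$, where $v$ is the angle measured
from $\hypp$. We check in Section~\ref{sec:geom} that the two conditions agree.
\end{remark}

\begin{remark}
The proof in~\cite{laaksonen} evaluates a spectral series at the point $p$. It
smooths twice to make the series converge, derives
$\sum_{\abs{t_{j}}\leq T}\abs{\period_{j}}^{2}\ll T$ from bounds for the
solutions of a differential equation, quotes the local Weyl law, and sums over
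dyadic ranges. Two observations replace these steps. First, after one smoothing
at scale $\delta$, each spectral coefficient with $\lambda_{j}\geq1$ is
$O(X\lambda_{j}^{-1/2})$ times the corresponding coefficient of a function of
$L^{2}$-norm $O(\delta^{-1/2})$. The factor $\lambda_{j}^{-1/2}$ is exactly what
is needed to control the gradient of the error in $L^{2}$. Second, the error need
not be estimated at $p$ itself. Any one point within distance $\delta$ will do,
and the bound on the gradient supplies such a point. Beyond calculus and basic
facts on discrete groups, we use only Green's formula and the existence of the
basis $\{u_{j}\}$.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. Lemma~\ref{lem:unfold} is Huber's
unfolding in the form found by Laaksonen~\cite[\S3]{laaksonen}, and we reprove
it in coordinates that shorten the calculation. Both authors apply Parseval's
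identity to a thin neighbourhood of the submanifold in order to bound periods,
and smoothing by convolution in the distance variable is used
in~\cite{laaksonen}. The idea of obtaining the count for a large region by
applying a function of $\Delta$ to the count for a small one is taken from
Lax--Phillips~\cite{lp}, Kontorovich~\cite{kontorovich} and
Kontorovich--Lutsko~\cite{kl}. Moving the base point within a small ball is a
standard device, see~\cite{drs,em}, and Lemma~\ref{lem:ball} is a weak form of
Hardy's classical inequality. What we add is the combination of these ideas
through an energy bound. An $L^{2}$ bound of size $X$, used in the same way,
would lead only to $O(X^{8/5})$.
\end{remark}

\section{The Geometric Setup}\label{sec:geom}

Background on $\hyps$ and its discrete groups can be found in~\cite{egm}. We use
the upper half-space with coordinates $(x_{1},x_{2},y)$ and conjugate $\Gamma$ so
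that $\hypp=\{x_{2}=0\}$. Substitute
\[
x_{2}=\eta\tanh r,\qquad y=\frac{\eta}{\cosh r},\qquad \eta>0,\ r\in\reals,
\]
and regard $z=(x_{1},0,\eta)$ as a point of $\hypp$. In the coordinates $(z,r)$
the metric and the volume element are
\[
ds^{2}=dr^{2}+\cosh^{2}r\,\frac{dx_{1}^{2}+d\eta^{2}}{\eta^{2}},\qquad
d\mu=\cosh^{2}r\,dr\,d\sigma(z),
\]
where $d\sigma$ is the hyperbolic area on $\hypp$. Thus $r$ is the signed
distance to $\hypp$ and $z$ is the nearest point of $\hypp$. The angle
$v=\arctan(x_{2}/y)$ satisfies $(\cos v)^{-1}=\cosh r$, as claimed in the
introduction. The Laplacian is
$\Delta=\partial_{r}^{2}+2\tanh r\,\partial_{r}+(\cosh r)^{-2}\Delta_{\hypp}$,
which we write as
\begin{equation}\label{eq:laplace}
\cosh r\,(\Delta+1)u=\partial_{r}^{2}(u\cosh r)+\frac{\Delta_{\hypp}u}{\cosh r}.
\end{equation}

An element $h\in H$ acts by $(z,r)\mapsto(hz,\pm r)$, with a sign depending only
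on $h$. The action of $H$ on $\hypp$ is faithful, because the reflection in
$\hypp$ reverses orientation. Hence, if $S$ is a fundamental domain for $H$ in
$\hypp$, then $S\times\reals$ is one for $H$ in $\hyps$. Being cocompact,
$\Gamma$ has no parabolic elements, so the finite area quotient
$H\backslash\hypp$ has no cusps and is compact. We shall use Green's formula for
smooth invariant functions on $\quot$ and on $H\backslash\hypp$. Torsion does
not affect it, since one may pass to a torsion-free subgroup of finite index.

Compactness gives two crude bounds. Choose compact sets $K$ and $L$ with
$\Gamma K=\hyps$ and $HL=\{\cosh r\leq X\}$. For $p\in K$, every coset counted by
$N(p,X)$ contains one of the finitely many $\gamma\in\Gamma$ with
$\gamma K\cap L\neq\emptyset$. As $N(p,X)$ is $\Gamma$-invariant in $p$, we get
\begin{equation}\label{eq:finite}
\sup_{p\in\hyps}N(p,X)<\infty\qquad\text{for each fixed }X.
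\end{equation}
In the same way, the number of $\gamma\in\Gamma$ with $\gamma q$ in the unit ball
$B(p,1)$ is bounded uniformly in $p$ and $q$. So every $\Gamma$-invariant
measurable function $F\geq0$ satisfies
\begin{equation}\label{eq:cover}
\int_{B(p,1)}F\,d\mu\ll\int_{\quot}F\,d\mu.
\end{equation}

Define the \emph{energy} of a real function $F\in L^{2}(\quot)$ by
\[
\mathcal{E}(F)=\sum_{j}(1+\lambda_{j})\abs{\langle F,u_{j}\rangle}^{2}.
\]
The next lemma limits how much a function of given energy can concentrate on a
small ball.

\begin{lemma}\label{lem:ball}
For $p\in\hyps$ and $0<\delta\leq1/2$ we have
\[
\int_{B(p,\delta)}F^{2}\,d\mu\ll\delta^{2}\,\mathcal{E}(F).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:cover}, the partial sums of $\sum_{j}\langle F,u_{j}\rangle u_{j}$
converge to $F$ in $L^{2}(B(p,1))$. We may therefore assume that $F$ is a finite
linear combination of the $u_{j}$. Then $F$ is smooth, and Green's formula gives
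$\mathcal{E}(F)=\int_{\quot}(F^{2}+\abs{\nabla F}^{2})\,d\mu$.

Take polar coordinates $(\rho,\omega)$ about $p$, so that
$d\mu=\sinh^{2}\rho\,d\rho\,d\omega$. For $0<a\leq1/2$, integrating the
derivative of $(1-\rho)F(\rho,\omega)$ over $[a,1]$ gives
\[
\abs{F(a,\omega)}\leq2\int_{a}^{1}\bigl(\abs{F}+\abs{\nabla F}\bigr)\,d\rho.
\]
Since $\int_{a}^{1}(\sinh\rho)^{-2}\,d\rho\leq1/a$, the Cauchy--Schwarz
inequality yields
\[
F(a,\omega)^{2}\leq\frac{8}{a}\int_{0}^{1}
\bigl(F^{2}+\abs{\nabla F}^{2}\bigr)\sinh^{2}\rho\,d\rho.
\]
Integrating in $\omega$ and using~\eqref{eq:cover}, we find
$\int F(a,\omega)^{2}\,d\omega\ll\mathcal{E}(F)/a$. It remains to multiply by
$\sinh^{2}a$ and integrate over $0<a<\delta$.
\end{proof}

\section{Spectral Analysis}\label{sec:spec}

For an even, bounded, measurable function $g\colon\reals\to\reals$ with compact
support, set
\[
A(g)(p)=\sum_{\gamma\in\cosets}\frac{g(r(\gamma p))}{\cosh r(\gamma p)},\qquad
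c(g,t)=\int_{\reals}g(r)\cos(tr)\,dr\quad(t\in\mathbb{C}).
\]
The function $A(g)$ is $\Gamma$-invariant, and it is bounded
by~\eqref{eq:finite}. Because $g$ is even, $c(g,t)$ is its Fourier transform, so
$c(g_{1}*g_{2},t)=c(g_{1},t)\,c(g_{2},t)$.

\begin{lemma}\label{lem:unfold}
For every $j$ we have $\langle A(g),u_{j}\rangle=c(g,t_{j})\,\period_{j}$.
\end{lemma}

\begin{proof}
Let $U(z,r)=\frac12\bigl(u_{j}(z,r)+u_{j}(z,-r)\bigr)$. Unfolding to
$S\times\reals$ and using that $g$ is even, we obtain
\[
\langle A(g),u_{j}\rangle=\int_{\reals}g(r)\varphi(r)\,dr,\qquad
\varphi(r)=\cosh r\int_{S}U(z,r)\,d\sigma(z).
\]
For fixed $r$, the function $U(\cdot,r)$ is invariant under all of $H$,
including the elements that exchange the sides of $\hypp$. Hence
$\int_{S}\Delta_{\hypp}U\,d\sigma=0$ by Green's formula. Also
$(\Delta+1)U=-t_{j}^{2}U$, since $(z,r)\mapsto(z,-r)$ is an isometry. Applying
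\eqref{eq:laplace} to $U$ and integrating over $S$ therefore gives
$\varphi''=-t_{j}^{2}\varphi$. As $\varphi$ is even and
$\varphi(0)=\period_{j}$, we conclude that
$\varphi(r)=\period_{j}\cos(t_{j}r)$.
\end{proof}

For $R>0$ let $g_{R}(r)=\ind_{[-R,R]}(r)\cosh r$, so that
$A(g_{R})(p)=N(p,\cosh R)$. With $s=1+it$ we have
$2\cosh r\cos(tr)=\cosh(sr)+\cosh((2-s)r)$, whence
\begin{equation}\label{eq:transform}
c(g_{R},t)=\frac{\sinh(sR)}{s}+\frac{\sinh((2-s)R)}{2-s}.
\end{equation}
The last term is read as $R$ when $s=2$.

Now let $R\geq1$ and $0<\delta\leq1/2$, and define the smoothed count
\[
F_{R}=A(g_{R}*\chi),\qquad \chi=\frac{\ind_{[-\delta,\delta]}}{2\sinh\delta}.
\]
The normalisation is chosen so that $\chi*\cosh=\cosh$. It follows that
$g_{R-\delta}\leq g_{R}*\chi\leq g_{R+\delta}$, and so
\begin{equation}\label{eq:sandwich}
N(q,\cosh(R-\delta))\leq F_{R}(q)\leq N(q,\cosh(R+\delta))
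\qquad\text{for all }q\in\hyps.
\end{equation}
We separate the small eigenvalues by writing
\[
F_{R}=M_{R}+G_{R},\qquad
M_{R}=\sum_{\lambda_{j}<1}\langle F_{R},u_{j}\rangle u_{j}.
\]

\begin{prop}\label{prop:point}
Every ball $B(p,\delta)$ contains a point $q$ with
$\abs{G_{R}(q)}\ll\delta^{-1}\cosh R$.
\end{prop}

\begin{proof}
Applying Lemma~\ref{lem:unfold} to $g_{R}*\chi$ and then to $\chi$ gives
\begin{equation}\label{eq:factor}
\langle F_{R},u_{j}\rangle=c(g_{R},t_{j})\,c(\chi,t_{j})\,\period_{j}
=c(g_{R},t_{j})\,\langle A(\chi),u_{j}\rangle.
\end{equation}
If $\lambda_{j}\geq1$, then $s_{j}$ and $2-s_{j}$ both have real part $1$ and
modulus $\lambda_{j}^{1/2}$. So~\eqref{eq:transform} shows that
$\abs{c(g_{R},t_{j})}\leq2\lambda_{j}^{-1/2}\cosh R$, and by Bessel's inequality
\[
\mathcal{E}(G_{R})=\sum_{\lambda_{j}\geq1}(1+\lambda_{j})
\abs{\langle F_{R},u_{j}\rangle}^{2}\leq8\cosh^{2}R\,\norm{A(\chi)}_{2}^{2}.
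\]
We have $0\leq A(\chi)\leq(2\delta)^{-1}N(\cdot,\cosh1)\ll\delta^{-1}$
by~\eqref{eq:finite}, while unfolding gives
\[
\int_{\quot}A(\chi)\,d\mu=\vol(S)\int_{\reals}\chi(r)\cosh r\,dr=\vol(S).
\]
Thus $\norm{A(\chi)}_{2}^{2}\ll\delta^{-1}$, and
$\mathcal{E}(G_{R})\ll\delta^{-1}\cosh^{2}R$. The ball $B(p,\delta)$ has volume
$\gg\delta^{3}$, so by Lemma~\ref{lem:ball} the mean value of $G_{R}^{2}$ on it
is $O(\delta^{-2}\cosh^{2}R)$. Take for $q$ a point of the ball where
$G_{R}^{2}$ does not exceed this mean value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:finite} we may assume that $X\geq4$. Put
\[
X=\cosh R,\qquad\delta=X^{-1/2},\qquad R_{\pm}=R\pm2\delta,
\]
with $R>0$. Then $\delta\leq1/2$ and $R_{\pm}\geq1$. Since
$e^{R}=2X+O(X^{-1})$, we also have $e^{R_{\pm}}=2X(1+O(\delta))$.
Proposition~\ref{prop:point} provides points $q_{\pm}\in B(p,\delta)$ with
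\begin{equation}\label{eq:large}
G_{R_{\pm}}(q_{\pm})=O(\delta^{-1}X).
\end{equation}
For each $\gamma\in\Gamma$, the distances of $\gamma p$ and $\gamma q_{\pm}$
from $\hypp$ differ by at most $\delta$. Together with~\eqref{eq:sandwich} this
gives
\begin{equation}\label{eq:compare}
F_{R_{-}}(q_{-})\leq N(q_{-},\cosh(R-\delta))\leq N(p,X)
\leq N(q_{+},\cosh(R+\delta))\leq F_{R_{+}}(q_{+}).
\end{equation}

It remains to evaluate the finite sums $M_{R_{\pm}}(q_{\pm})$. For $1<s\leq2$
the last term in~\eqref{eq:transform} lies between $0$ and $\sinh R$. Hence, for
$\lambda_{j}<1$,
\[
c(g_{R_{\pm}},t_{j})=\frac{e^{s_{j}R_{\pm}}}{2s_{j}}+O(X)
=\frac{2^{s_{j}-1}}{s_{j}}X^{s_{j}}+O(\delta X^{2}).
\]
For these $j$ we have $1\leq\cos(t_{j}r)\leq\cosh r$, so $c(\chi,t_{j})$ lies
between $\delta/\sinh\delta$ and $1$ and equals $1+O(\delta)$. Moreover
$u_{j}(q_{\pm})=u_{j}(p)+O(\delta)$, since $\abs{\nabla u_{j}}$ is bounded. The
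first equality in~\eqref{eq:factor} now shows that
\begin{equation}\label{eq:small}
M_{R_{\pm}}(q_{\pm})
=\sum_{1<s_{j}\leq2}\frac{2^{s_{j}-1}}{s_{j}}\period_{j}u_{j}(p)X^{s_{j}}
+O(\delta X^{2})=M(p,X)+O(\delta X^{2}),
\end{equation}
because $s_{0}=2$ and $\period_{0}u_{0}=\vol(H\backslash\hypp)/\vol(\quot)$.
Substituting~\eqref{eq:large} and~\eqref{eq:small} into both ends
of~\eqref{eq:compare}, we obtain
\[
N(p,X)=M(p,X)+O(\delta X^{2}+\delta^{-1}X)=M(p,X)+O(X^{3/2}).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{cd}
Chatzakos, D. and Dimakis, P. Square root cancellation in the hyperbolic lattice
counting problem over cocompact groups. arXiv:2609.33829 (2026).

\bibitem{cp}
Chatzakos, D. and Petridis, Y. N. The hyperbolic lattice point problem in
conjugacy classes. \emph{Forum Math.} \textbf{28} (2016), 981--1003.

\bibitem{drs}
Duke, W., Rudnick, Z. and Sarnak, P. Density of integer points on affine
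homogeneous varieties. \emph{Duke Math. J.} \textbf{71} (1993), 143--179.

\bibitem{egm}
Elstrodt, J., Grunewald, F. and Mennicke, J. \emph{Groups Acting on Hyperbolic
Space}. Springer, 1998.

\bibitem{em}
Eskin, A. and McMullen, C. Mixing, counting, and equidistribution in Lie groups.
\emph{Duke Math. J.} \textbf{71} (1993), 181--209.

\bibitem{good}
Good, A. \emph{Local Analysis of Selberg's Trace Formula}. Lecture Notes in
Mathematics 1040. Springer, 1983.

\bibitem{herrmann}
Herrmann, O. \"Uber die Verteilung der L\"angen geod\"atischer Lote in
hyperbolischen Raumformen. \emph{Math. Z.} \textbf{79} (1962), 323--343.

\bibitem{huber56}
Huber, H. \"Uber eine neue Klasse automorpher Funktionen und ein
Gitterpunktproblem in der hyperbolischen Ebene. I. \emph{Comment. Math. Helv.}
\textbf{30} (1956), 20--62.

\bibitem{huber98}
Huber, H. Ein Gitterpunktproblem in der hyperbolischen Ebene. \emph{J. Reine
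Angew. Math.} \textbf{496} (1998), 15--53.

\bibitem{iwaniec}
Iwaniec, H. \emph{Spectral Methods of Automorphic Forms}. 2nd ed. American
Mathematical Society, 2002.

\bibitem{kontorovich}
Kontorovich, A. The hyperbolic lattice point count in infinite volume with
applications to sieves. \emph{Duke Math. J.} \textbf{149} (2009), 1--36.

\bibitem{kl}
Kontorovich, A. and Lutsko, C. Effective counting in sphere packings.
arXiv:2205.13004 (2022).

\bibitem{laaksonen}
Laaksonen, N. Lattice point counting in sectors of hyperbolic 3-space.
\emph{Q. J. Math.} \textbf{68} (2017), 891--922. arXiv:1511.00580.

\bibitem{lp}
Lax, P. D. and Phillips, R. S. The asymptotic distribution of lattice points in
Euclidean and non-Euclidean spaces. \emph{J. Funct. Anal.} \textbf{46} (1982),
280--350.

\bibitem{voskou}
Voskou, M. Square-root cancellation in three hyperbolic counting problems via
maximal estimates. arXiv:2611.26738 (2026).

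\end{thebibliography}

\end{document}
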